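\documentclass[a4paper]{article}
\usepackage{amssymb, amsmath, amsthm}
\numberwithin{equation}{section}

\title{Hilbert transforms along Lipschitz direction fields:\\ Lacunary models in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\E{\mathbb{E}}
\def\cA{\mathcal{A}}
\def\cM{\mathcal{M}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}
\maketitle

\begin{abstract}
We bound the maximally truncated Hilbert transform on $L^p(\R^n)$, for all $n\ge2$ and $1<p<\infty$, along any field obtained by rounding the coordinates of a Lipschitz field to a fixed number of nonzero binary digits. We prove a corresponding theorem for arbitrary lacunary sets of finite order when $p\ge2$, and under one further hypothesis when $p<2$. This answers a question of Accomazzo, Di Plinio and Parissis. No weaker modulus of continuity can replace the Lipschitz condition.
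\end{abstract}

\section{Introduction}

Bounds for a singular integral along a variable line depend on two features of the direction field, its regularity and its range. Both have a long history, for which we refer to \cite{DP3}, \cite{LL}. The effect of combining them has so far been established only in the plane.

For a measurable field $v:\R^n\to\R^n$ and a Schwartz function $f$ let
\begin{equation}
H_v^*f(x)=\sup_{0<\epsilon<1}\Big|\int_{\epsilon<|t|<1}f(x-tv(x))\frac{dt}{t}\Big| .
\end{equation}
For a vector $a$ and a countable set $\Omega$ of vectors let
\begin{equation}
M_af(x)=\sup_{r>0}\frac1{2r}\int_{-r}^r|f(x-ta)|\,dt,\qquad M_\Omega f=\sup_{a\in\Omega}M_af .
\end{equation}

Stein's conjecture concerns regularity. It predicts bounds for the Hilbert transform along fields with small Lipschitz constant. A recent preprint \cite{OA} proves the $L^2$ bound for unit fields in the plane. We know of no such theorem for $n\ge3$.

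The relevant condition on the range is lacunarity, which we take in the sense of Parcet and Rogers \cite{PR}. Fix $0<\lambda<1$. A \emph{dissection} of $\Omega\subset S^{n-1}$ consists of an orthonormal basis $e_1,\dots,e_d$ of the span of $\Omega$ and, for each pair $i<l$, a sequence $(t_q)_{q\in\Z}$ with $0<t_{q+1}\le\lambda t_q$. Its \emph{segments} are the sets
$$\{\theta\in\Omega: t_{q+1}<|\theta\cdot e_l|/|\theta\cdot e_i|\le t_q\},\qquad \{\theta\in\Omega:(\theta\cdot e_i)(\theta\cdot e_l)=0\}.$$
Sets with at most one element are lacunary of order $0$. A set is lacunary of order $L$ if it has a dissection whose segments are lacunary of order at most $L-1$. Fixing the dissections at all stages gives a tree of subsets of $\Omega$, which we call \emph{nodes}. The following theorem extends work of Nagel, Stein and Wainger \cite{NSW}.

\begin{thm}[\cite{Ca}, \cite{PR}]\label{max}
Let $\Omega=\{(2^{k_1},\dots,2^{k_n}):k\in\Z^n\}$, or let $\Omega$ be lacunary of finite order. Then $M_\Omega$ is bounded on $L^p(\R^n)$ for $1<p\le\infty$.
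\end{thm}

Singular integrals behave differently. The maximum of the untruncated Hilbert transforms along any $N$ distinct lines has $L^p$ norm at least $c_p\sqrt{\log N}$ for $1<p<\infty$, by Karagulyan \cite{Ka} and \L aba, Marinelli and Pramanik \cite{LMP}. Accomazzo, Di Plinio and Parissis \cite{ADP} proved the matching upper bound for lacunary sets.

Guo and Thiele \cite{GT} found that this growth disappears in the plane when the slope of the field is a Lipschitz function rounded to a power of two. Di Plinio and Parissis \cite{DP1} extended their theorem to planar lacunary sets of higher order. In \cite[Section 5]{ADP} the search for conditions under which a lacunary valued field has a bounded Hilbert transform is named the lacunary vector field problem. The authors propose to find conditions of Lipschitz type in higher dimensions, and suggest that this should be feasible. We do so here.

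For real $s\neq0$ let $[s]=\operatorname{sign}(s)2^{\lfloor\log_2|s|\rfloor}$, and let $[0]=0$. Put $[s]_0=0$ and $[s]_{N}=[s]_{N-1}+[s-[s]_{N-1}]$. Thus $[s]_N$ keeps the first $N$ nonzero binary digits of $s$.

\begin{thm}\label{main}
Let $a_1,\dots,a_J\in\R^n$ have length at most one, let $u_1,\dots,u_J:\R^n\to\R$ have Lipschitz constant at most one, and let
\begin{equation}
v(x)=\sum_{i=1}^J[u_i(x)]_N\,a_i .
\end{equation}
Then for all $1<p<\infty$ we have $\|H_v^*f\|_p\le C\|f\|_p$, where $C$ depends only on $p$, $J$ and $N$.
\end{thm}

Taking the standard basis for the $a_i$ gives the coordinatewise rounding of an arbitrary Lipschitz field. The theorem of \cite{GT} is the case $n=J=2$, $N=1$, $u_1=1$. The vectors $a_i$ need not be independent, and $v$ may vanish. For general lacunary sets we prove the following.

\begin{thm}\label{general}
Let $\Omega\subset S^{n-1}$ be lacunary of order $L$ and let $v:\R^n\to\Omega$ be measurable. Assume that for every dissected node $\Omega'$ and every vector $e$ of its basis
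\begin{equation}\label{quasi}
|v(x)\cdot e|\le A\big(|v(y)\cdot e|+|x-y|\big)\qquad\text{whenever } v(x),v(y)\in\Omega'.
\end{equation}
Then $\|H_v^*f\|_p\le C\|f\|_p$ for $2\le p<\infty$, where $C$ depends only on $n,p,L,\lambda,A$. Moreover, $H_v^*$ is bounded on $L^p$ for $1<p<2$ if $M_{\mathcal B}$ is, where $\mathcal B$ is the set of all basis vectors of all the dissections.
\end{thm}

Condition \eqref{quasi} says that $|v\cdot e|$ is comparable on $v^{-1}(\Omega')$ to a Lipschitz function. The hypothesis on $\mathcal B$ holds whenever $\mathcal B$ is a finite union of lacunary sets. We do not know whether it can be dropped. The regularity in Theorem \ref{main} is sharp.

\begin{thm}\label{sharp}
Let $1<p<\infty$ and let $\mu:(0,\infty)\to(0,\infty)$ be nondecreasing with $\mu(r)/r\to\infty$ as $r\to0$. There is $u:\R^2\to[0,1]$ with $|u(x)-u(y)|\le\mu(|x-y|)$ for $x\ne y$ such that $H^*_{(1,[u])}$ is unbounded on $L^p(\R^2)$.
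\end{thm}

The main argument has a short dyadic counterpart. Let $k_1\le\dots\le k_n$ be integer valued functions on $\R^n$ such that each $k_l$ is constant on the dyadic cube of side $2^{-k_l(x)}$ containing $x$. For $s\ge0$ let $\E_sf(x)$ be the mean of $f$ over the dyadic box containing $x$ whose $i$-th side has length $2^{-s-k_i(x)}$. Boxes attached to different points may cross, so the $\E_s$ are in general not conditional expectations.

\begin{thm}\label{dyadic}
If $|\epsilon_s|\le1$ for all $s$, then
\begin{equation}
\Big\|\sup_S\Big|\sum_{0\le s<S}\epsilon_s(\E_{s+1}-\E_s)f\Big|\Big\|_2\le C_n\|f\|_2 .
\end{equation}
\end{thm}

We close the introduction with the origins of the proof. The central idea is that of Guo and Thiele. A Littlewood--Paley kernel with small support can be moved past a rounded Lipschitz function, and a maximal operator then takes care of the remaining variables. Related uses appear in \cite{DGTZ}, \cite{ST}. The decomposition into cones and wedges comes from \cite{NSW}, \cite{Ca}, \cite{PR}, \cite{ADP}, and the use of directional weights from \cite{CF}, \cite{DP1}, \cite{DP2}.

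The obstacle in higher dimensions is that a coordinate of $v$ is controlled only over distances comparable to its own size. A small coordinate can change arbitrarily along the sides of the kernel that belong to the larger ones. We therefore remove the coordinates one at a time, beginning with the smallest. Each removal leaves a truncation at an uncontrolled scale, and so we run the induction for maximal truncations. This induction is the new ingredient.

\section{The dyadic model: Proof of Theorem \ref{dyadic}}

Let $E^i_j$ denote averaging in the variable $x_i$ over dyadic intervals of length $2^{-j}$, and let $M_i$ be the corresponding maximal operator. With all indices frozen at the point $x$, put
$$\E^l_sf(x)=E^1_{s+k_1(x)}\cdots E^l_{s+k_l(x)}f(x),\qquad Z^l_S=\sum_{0\le s<S}\epsilon_s(\E^l_{s+1}-\E^l_s).$$
We bound $Z^l_*f=\sup_S|Z^l_Sf|$ by induction on $l$, starting from $Z^0_*=0$. With $\Delta_j=E^l_{j+1}-E^l_j$, summation by parts gives
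\begin{equation}\label{parts}
Z^l_S=E^l_{S+k_l}Z^{l-1}_S+\sum_{0\le s<S}\big(\epsilon_s\E^{l-1}_{s+1}-Z^{l-1}_{s+1}\big)\Delta_{s+k_l}.
\end{equation}
All of $k_1,\dots,k_l$ are constant on the dyadic cube of side $2^{-k_l(x)}$ containing $x$. Hence the first term, applied to $f$, is at most $M_l(Z^{l-1}_*f)$. For the same reason,
$$d_j=1_{\{j\ge k_l\}}\big(\epsilon_{j-k_l}\E^{l-1}_{j-k_l+1}-Z^{l-1}_{j-k_l+1}\big)\Delta_jf$$
is, as a function of $x_l$, a multiple of the Haar function on each dyadic interval of length $2^{-j}$. The second term in \eqref{parts} is thus a partial sum of a martingale. We have
$$|d_j|\le M_1\cdots M_{l-1}\Delta_jf+Z_*^{l-1}\Delta_jf .$$
Doob's inequality, orthogonality and the induction hypothesis bound the square of the $L^2$ norm of the maximal partial sum by $C\sum_j\|\Delta_jf\|_2^2=C\|f\|_2^2$. This proves the theorem.

\section{Proof of Theorems \ref{main} and \ref{general}: Initial reductions}

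From now on $f$ is any function with integrable Fourier transform, so that bounded multipliers act on it through absolutely convergent integrals. We write $\sigma(b_1\cdot D,\dots,b_d\cdot D)$ for the operator with symbol $\sigma(b_1\cdot\xi,\dots,b_d\cdot\xi)$. Let $S^0(\R^d)$ be the class of smooth functions with $|\partial^\alpha\sigma(\eta)|\le C_\alpha(1+|\eta|)^{-|\alpha|}$.

Fix an even smooth function $\chi$ which equals one on $[-1,1]$ and is supported in $[-2,2]$. Put $\beta(t)=\chi(t)-\chi(2t)$, and let $\tilde\beta\in C_c^\infty(\R\setminus\{0\})$ equal one on the support of $\beta$. In any number of variables, put $X_S(\eta)=\prod_i\chi(2^{-S}\eta_i)$.

We call $\sigma$ a \emph{bump of size $B$} if for some $s_1,\dots,s_d$ it is supported where $|\eta_i|\lesssim2^{s_i}$ and satisfies $|\partial^\alpha\sigma|\lesssim B\prod_i2^{-s_i\alpha_i}$ for $\alpha_i\le2$. Its kernel is then dominated by $B\prod_i2^{s_i}(1+2^{s_i}|z_i|)^{-2}$, and so
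\begin{equation}\label{bump}
|\sigma(b_1\cdot D,\dots,b_d\cdot D)f|\lesssim B\,M_{b_1}\cdots M_{b_d}f .
\end{equation}

For $m\in S^0(\R)$ and integers $S\ge0$ let $m_S(s)=m(s)\chi(2^{-S}s)$, and define
\begin{equation}
T_vf(x)=\sup_{S\ge0}\Big|\int m_S(v(x)\cdot\xi)\widehat f(\xi)e^{2\pi ix\cdot\xi}\,d\xi\Big| .
\end{equation}
Suppose that $m$ is the Fourier transform of $p.v.\,\chi(t)/t$ and that $2^{-S-1}<\epsilon\le2^{-S}$. Two integrations by parts show that the kernel of $m_S$ differs from $t^{-1}1_{\epsilon<|t|<1}$ by at most $C2^S(1+2^S|t|)^{-2}+C(1+|t|)^{-2}$. Hence
\begin{equation}\label{compare}
H_v^*f\le T_vf+CM_\Omega f
\end{equation}
if $\Omega$ contains the range of $v$. We will estimate $T_v$ for every $m\in S^0(\R)$.

For Theorem \ref{main} we need Theorem \ref{max} for linear images of the set it mentions first.

\begin{lem}\label{descent}
For $b_1,\dots,b_d\in\R^n$ let $\Omega(b)=\{\sum_ic_ib_i:c_i\in\{0\}\cup2^\Z\}$. Then $M_{\Omega(b)}$ is bounded on $L^p(\R^n)$ for $1<p<\infty$, with a bound depending only on $p$ and $d$.
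\end{lem}

\begin{proof}
This is the usual transference argument. For the standard basis of $\R^d$ the claim follows from Theorem \ref{max}, applied in each coordinate subspace. In general, let $M^R$ be the supremum over the averages along $\sum c_ib_i$ of radius $r$ with $r\max_i c_i\le R$. Apply the special case to
$$z\mapsto f\Big(x+\sum_i z_ib_i\Big)1_{[-2R,2R]^d}(z),$$
restrict the output to $[-R,R]^d$, and integrate in $x$. This gives $(2R)^d\|M^Rf\|_p^p\le C(4R)^d\|f\|_p^p$. Now let $R\to\infty$.
\end{proof}

We next describe a class of fields that contains those of both theorems. Fix a large constant $A$. A \emph{chart} for $v$ on a measurable set $E$ is a representation
$$v(x)=\sum_{i=1}^dc_i(x)a_i,\qquad x\in E,$$
with $0\le d\le A$, fixed vectors $|a_i|\le A$, and measurable functions $c_1\ge\dots\ge c_d>0$ such that for all $l$ and all $x,y\in E$
\begin{equation}\label{lip}
c_l(x)\le A\big(c_l(y)+|x-y|\big)\quad\text{if } [c_i(x)]=[c_i(y)]\text{ for all } i<l .
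\end{equation}
Some of the $a_i$ may be zero. The \emph{sectors} of the chart are the sets
$$\{x\in E:[c_i(x)]=2^\ell[c_l(x)]\},\qquad i<l,\quad \ell\ge0 .$$
We say that $v$ has \emph{depth} $0$ on the empty set. It has depth $L\ge1$ on $E$ if $E$ is a union of at most $A$ measurable sets, each carrying a chart such that $v$ has depth $L-1$ on all its sectors. We write $\cA$ for the countable set of vectors in all the charts used in this recursion.

\begin{prop}\label{depth}
Let $v$ have depth $L$ on $E$. Then $\|1_ET_vf\|_p\le C\|f\|_p$ for $2\le p<\infty$, with $C$ depending only on $p,A,L,m$. The estimate also holds for $1<p<2$ if $M_\cA$ is bounded on $L^p$, and $C$ then depends on its norm as well.
\end{prop}

\begin{proof}[Proposition \ref{depth} implies Theorem \ref{main}]
Split $\R^n$ into boundedly many sets on which the following are constant: the signs of the $u_i$, the set of nonzero digits $[u_i]_q-[u_i]_{q-1}$ with $q\le N$, and the order of these digits by absolute value, with ties broken by a fixed rule. On one such set, list these absolute values as $c_1\ge\dots\ge c_d$ and attach to each the appropriate vector $\pm a_i$.

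Suppose that $c_l$ comes from the $q$-th digit of $u_i$ and that $c_1,\dots,c_{l-1}$ agree at $x$ and $y$. Then $[u_i]_{q-1}$ has the same value $b$ at both points, so
$$c_l(x)\le|u_i(x)-b|\le|u_i(y)-b|+|x-y|\le2c_l(y)+|x-y| .$$
We have thus found a chart whose coefficients are powers of two.

Consider any such chart, and denote its vectors by $b_1,\dots,b_d$. On the sector $c_i=2^\ell c_l$ we delete the index $l$ and replace $b_i$ by $b_i+2^{-\ell}b_l$. Condition \eqref{lip} persists, because $c_l$ is now determined by $c_i$ and $i<l$. The sum of the lengths of the vectors does not increase. By induction on $d$, the field has depth $JN$. Both $\cA$ and the range of $v$ lie in $\Omega(b)$, where the list $b$ contains each $\pm a_i$ exactly $N$ times. It remains to use Lemma \ref{descent} and \eqref{compare}.
\end{proof}

\begin{proof}[Proposition \ref{depth} implies Theorem \ref{general}]
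On a set where $v$ is constant there is a chart with $d=1$, which has no sectors. Now suppose that $v$ maps a set into a dissected node with basis $(e_i)$. Split the set according to the signs of the numbers $v\cdot e_i$, their vanishing, and their order by absolute value. By \eqref{quasi}, the nonzero $|v\cdot e_i|$ are the coefficients of a chart on each piece.

On a sector, the ratio of two of these coefficients lies between $2^{\ell-1}$ and $2^{\ell+1}$. So $v$ maps the sector into $O_\lambda(1)$ segments, which are nodes of lower order. After enlarging $A$, induction shows that $v$ has depth $L+1$, with $\cA\subset\pm\mathcal B\cup\Omega$. Theorem \ref{max} and \eqref{compare} complete the proof.
\end{proof}

We will work with weights. Say that $w$ is $A_2$ \emph{along} a set of vectors if its restrictions to almost all lines parallel to these vectors are $A_2$ weights with a common bound for their characteristics. Implicit constants may depend on this bound, and $\|\cdot\|_w$ denotes the norm of $L^2(w)$.

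Let $w$ be $A_2$ along $a$, let $\psi$ be a Schwartz function on $\R$ with mean zero, and let $\Psi_j=\widehat\psi(2^{-j}a\cdot D)$. The one dimensional weighted theory \cite{GR} and Fubini's theorem give
\begin{equation}\label{lp}
\|M_af\|_w\lesssim\|f\|_w,\qquad\sum_{j\in\Z}\|\Psi_jf\|_w^2\lesssim\|f\|_w^2 .
\end{equation}
We also have
\begin{equation}\label{duallp}
\Big\|\sup_{j'}\Big|\sum_{j\le j'}\Psi_jF_j\Big|\Big\|_w^2\lesssim\sum_j\|F_j\|_w^2 .
\end{equation}
It suffices to check this for finitely many $F_j$. The bound for the full sum $F=\sum_j\Psi_jF_j$ is dual to \eqref{lp} for $w^{-1}$. The partial sum up to $j'$ differs from $\chi(2^{-j'}a\cdot D)F$ by at most $C\sum_j2^{-|j-j'|}M_aF_j$. So its supremum is dominated by $M_aF+(\sum_j|M_aF_j|^2)^{1/2}$, which proves \eqref{duallp}.

Next let $\nu\in C_c^\infty((0,\infty))$, and let $w$ be $A_2$ along $a$ and $b$. Let $K_\ell$ have the symbol $\nu(2^\ell|a\cdot\xi|/|b\cdot\xi|)$, which we set to zero if $a\cdot\xi$ or $b\cdot\xi$ vanishes. Then
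\begin{equation}\label{wedge}
\sum_{\ell\in\Z}\|K_\ell f\|_w^2\lesssim\|f\|_w^2 .
\end{equation}
Indeed, if $\beta^*\in C_c^\infty(\R\setminus\{0\})$ equals one on a sufficiently large annulus, then
$$K_\ell=\sum_j\beta(2^{-j}b\cdot D)\,\big(K_\ell\,\tilde\beta(2^{-j}b\cdot D)\big)\,\beta^*(2^{\ell-j}a\cdot D)\,\tilde\beta(2^{-j}b\cdot D).$$
The second factor is dominated by $M_aM_b$ according to \eqref{bump}. Apply \eqref{duallp}, and then \eqref{lp} in $\ell$ and in $j$.

Weighted bounds yield $L^p$ bounds through the extrapolation argument of Rubio de Francia.

\begin{lem}\label{extra}
Let $r=p$ if $1<p<2$ and $r=(p/2)'$ if $2<p<\infty$. Assume that $M_\cA$ is bounded on $L^r$ and that $\|g\|_w\lesssim\|f\|_w$ for all $w$ which are $A_2$ along $\cA$. Then $\|g\|_p\lesssim\|f\|_p$.
\end{lem}

\begin{proof}
For a positive $h\in L^r$ let $W=\sum_{k\ge0}(2\|M_\cA\|)^{-k}M_\cA^kh$. Then $h\le W$, $\|W\|_r\le2\|h\|_r$, and $W$ is $A_1$ along $\cA$. If $p>2$, take $w=W$ to get $\int|g|^2h\lesssim\|f\|_p^2\|h\|_r$. If $p<2$, choose $h\ge|f|$ with $\|h\|_p\le2\|f\|_p$ and take $w=W^{p-2}$. Its reciprocal is $A_1$ along $\cA$. By H\"older's inequality,
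$$\|g\|_p\le\|g\|_w\|W\|_p^{1-p/2}\lesssim\|f\|_w\|f\|_p^{1-p/2}\le\|f\|_p. \qedhere$$
\end{proof}

The heart of the matter is the following estimate, which we prove in the next section.

\begin{prop}\label{key}
Consider a chart on $E$ and a symbol $\sigma\in S^0(\R^d)$. With the coefficients frozen at $x$, put
$$G_\sigma f(x)=\sup_{S\ge0}\big|(\sigma X_S)\big([c_1(x)]a_1\cdot D,\dots,[c_d(x)]a_d\cdot D\big)f(x)\big| .$$
If $w$ is $A_2$ along $a_1,\dots,a_d$, then $\|1_EG_\sigma f\|_w\lesssim\|f\|_w$. The constant depends only on $A$, the bound for $w$, and finitely many seminorms of $\sigma$.
\end{prop}

\begin{proof}[Proposition \ref{key} implies Proposition \ref{depth}]
Let $Y$ be either $L^p$ with $p\ge2$, or $L^2(w)$ with $w$ being $A_2$ along $\cA$. Let $P$ be the exponent of $Y$. We show by induction on $L$ that $1_ET_v$ is bounded on $Y$. The case $p<2$ then follows from Lemma \ref{extra}. Depth zero is trivial, and we may assume that $E$ carries a single chart with $d\ge1$.

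Write $\eta_i=[c_i(x)]a_i\cdot\xi$ and $\rho_i=c_i(x)/[c_i(x)]$. Then $\rho\in[1,2]^d$ and $v(x)\cdot\xi=\rho\cdot\eta$. Define
$$\omega_\rho(\eta)=1-\chi\Big(\frac{8d\,\rho\cdot\eta}{(1+|\eta|^2)^{1/2}}\Big)\big(1-X_0(\eta)\big),\qquad\sigma_\rho(\eta)=\omega_\rho(\eta)\,m(\rho\cdot\eta).$$
On the support of $\omega_\rho$ we have $1+|\rho\cdot\eta|\approx1+|\eta|$. Hence $\sigma_\rho$ and its derivatives in $\rho$ lie in $S^0(\R^d)$, uniformly in $\rho$.

Let $O$ be defined like $T_v$, but with the symbols $\omega_\rho(\eta)m_S(\rho\cdot\eta)$. Such a symbol differs from $\sigma_\rho X_S$ by a bump of bounded size, since the difference is supported where $|\eta|\approx2^S$. By \eqref{bump} and the fundamental theorem of calculus in each $\rho_i$,
$$Of\lesssim M_{a_1}\cdots M_{a_d}f+\sum_{\alpha\in\{0,1\}^d}\int_{[1,2]^d}G_{\partial_\rho^\alpha\sigma_\rho}f\,d\rho\qquad\text{on }E .$$
So $1_EO$ is bounded on $Y$. For $Y=L^2(w)$ this is Proposition \ref{key}. For $Y=L^p$ with $p>2$ we use in addition Lemma \ref{extra} with the finite set $\{a_1,\dots,a_d\}$.

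If $\omega_\rho(\eta)\ne1$, then $\max_i|\eta_i|\ge1$ and $|\rho\cdot\eta|\le\frac12\max_i|\eta_i|$. There are therefore indices $i<l$ with $1/(4d)\le|\eta_i|/|\eta_l|\le4d$. Choose $\nu\in C_c^\infty((0,\infty))$ equal to one on $[1/(4d),4d]$. Expanding the identity
$$(1-\omega_\rho)\prod_{i<l}\big(1-\nu(|\eta_i|/|\eta_l|)\big)=0$$
and abbreviating $m_S=m_S(\rho\cdot\eta)$ gives
\begin{equation}\label{inclexcl}
m_S=\omega_\rho m_S+\sum_{\Pi\neq\emptyset}(-1)^{|\Pi|+1}(m_S-\omega_\rho m_S)\prod_{(i,l)\in\Pi}\nu(|\eta_i|/|\eta_l|).
\end{equation}
Here $\Pi$ runs over sets of pairs $i<l$.

For $\ell\in\Z^\Pi$ let $E_{\Pi,\ell}$ be the set where $[c_i]=2^{\ell_{il}}[c_l]$ for all $(i,l)\in\Pi$. For fixed $\Pi$ these sets partition $E$, and each lies in a sector. On $E_{\Pi,\ell}$ the product in \eqref{inclexcl} is the symbol of an operator $K_{\Pi,\ell}$ which does not depend on $x$. Consequently
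$$T_vf\le Of+\sum_{\Pi\ne\emptyset}\sum_\ell1_{E_{\Pi,\ell}}\big(T_vK_{\Pi,\ell}f+OK_{\Pi,\ell}f\big)\qquad\text{on }E.$$
Disjointness, the induction hypothesis and the bound for $O$ give
$$\|1_ET_vf\|_Y^P\lesssim\|f\|_Y^P+\sum_{\Pi\neq\emptyset}\sum_\ell\|K_{\Pi,\ell}f\|_Y^P .$$

For a single pair we have $\sum_\ell\|K_\ell f\|_Y^P\lesssim\|f\|_Y^P$. When $P=2$ this is \eqref{wedge}. When $Y=L^p$ with $p>2$, apply Lemma \ref{extra} to the square function $(\sum_\ell|K_\ell f|^2)^{1/2}$ and use $\ell^2\subset\ell^p$. Since $K_{\Pi,\ell}$ is a composition of $|\Pi|$ such operators, iteration finishes the induction.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{general}: Main argument}

We prove Proposition \ref{key}. For $0\le l\le d$ and $k\in\Z^l$ let
$$E_k=\{x\in E:[c_i(x)]=2^{-k_i}\text{ for }i\le l\}.$$
We consider only those $k$ for which $E_k$ is nonempty, so that $k_1\le\dots\le k_l$. For $l\ge1$ we write $k=(k',q)$ with $q=k_l$.

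Put $\epsilon=1/(8A(d+1))$. For $l\ge1$ let $U_k$ and $V_k$ be the open neighbourhoods of $E_k$ of radii
$$(d+1-l)\,\epsilon\,2^{-q}\qquad\text{and}\qquad(d+2-l)\,\epsilon\,2^{-q}.$$
For $l=0$ let both sets be $\R^n$. Since $k$ is nondecreasing and $E_k\subset E_{k'}$,
\begin{equation}\label{nest}
U_k\subset V_k\subset U_{k'} .
\end{equation}
The Lipschitz condition enters only through the next lemma.

\begin{lem}\label{overlap}
Let $B=1+\log_2(4A)$. For each $k'$ we have $\sum_q1_{V_{(k',q)}}\le B\,1_{U_{k'}}$. In particular $\sum_{k\in\Z^l}1_{V_k}\le B^l$.
\end{lem}

\begin{proof}
Suppose that $V_{(k',q)}$ and $V_{(k',q')}$ intersect, where $q\le q'$. Then there are $x\in E_{(k',q)}$ and $y\in E_{(k',q')}$ with $|x-y|\le2^{-q}/(4A)$. By \eqref{lip},
$$2^{-q}\le2A\,2^{-q'}+2^{-q}/4 ,$$
and hence $2^{q'-q}\le4A$. Both claims now follow from \eqref{nest}.
\end{proof}

Let $\sigma^l(\eta_1,\dots,\eta_l)=\sigma(\eta_1,\dots,\eta_l,0,\dots,0)$. For a symbol $\tau$ on $\R^l$ and $k\in\Z^l$ we abbreviate
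$$\tau\langle k\rangle=\tau(2^{-k_1}a_1\cdot D,\dots,2^{-k_l}a_l\cdot D),\qquad G_kf=\sup_{S\ge0}|(\sigma^lX_S)\langle k\rangle f| .$$
We prove by induction on $l$ that
\begin{equation}\label{claim}
\sum_{k\in\Z^l}\int_{U_k}(G_kf)^2\,w\lesssim\|f\|_w^2 .
\end{equation}
The case $l=d$ implies the proposition. For $l=0$ the left side is $|\sigma(0)|^2\|f\|_w^2$.

Let $l\ge1$ and assume \eqref{claim} for $l-1$. Write $\eta=(\eta',t)$ with $t=\eta_l$, and put
$$\tau=\sigma^{l-1}(\eta'),\qquad\varrho=\sigma^l(\eta',t)-\tau,\qquad X'_S=X_S(\eta'),\qquad\cM=M_{a_1}\cdots M_{a_l}.$$
The operator $\cM$ is bounded on $L^2(w)$ by \eqref{lp}.

\begin{lem}\label{error}
Let $\zeta\in C_c^\infty(\R)$. Uniformly in $r\ge0$ and $k$,
$$\big|\big(\varrho\,(1-X'_r)\,\zeta(2^{-r}t)\big)\langle k\rangle f\big|\lesssim\cM f .$$
\end{lem}

\begin{proof}
For $l=1$ the symbol vanishes. Otherwise write $1-X_r'=\sum_{s>r}(X'_s-X'_{s-1})$. On the support of the $s$-th term we have $|\eta'|\approx2^s$ and $|t|\lesssim2^r$. As $\varrho(\eta',0)=0$, the symbol estimates for $\sigma$ give there
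$$|\partial_{\eta'}^\alpha\partial_t^b\varrho|\lesssim2^{r-s}\,2^{-s|\alpha|}\,2^{-rb}\qquad\text{for all }b\ge0 .$$
The $s$-th term is thus a bump of size $2^{r-s}$, and we sum the bounds \eqref{bump}.
\end{proof}

We now introduce kernels with small support. Let $\varphi\ge0$ be smooth and even, with integral one and support in $[-\epsilon/A,\epsilon/A]$. Then $\widehat\varphi>0$ on $[-2,2]$. The derivative $\psi=\varphi'$ has mean zero and the same support bound, and $\gamma=\beta/\widehat\psi$ belongs to $C_c^\infty(\R\setminus\{0\})$. Put
$$\Psi_j=\widehat\psi(2^{-j}a_l\cdot D),\qquad\Gamma_j=\gamma(2^{-j}a_l\cdot D),\qquad Q_j=(\chi-\widehat\varphi)(2^{-j}a_l\cdot D).$$
All three families satisfy the square function estimate in \eqref{lp}.

Using $\chi(2^{-S}t)=\chi(t)+\sum_{r=1}^S\beta(2^{-r}t)$ we decompose
\begin{equation}\label{decomp}
\sigma^lX_S=\tau X'_S\,\widehat\varphi(2^{-S}t)+\tau X'_S\,(\chi-\widehat\varphi)(2^{-S}t)+\sum_{r=1}^S\varrho\,\beta(2^{-r}t)+R_S,
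\end{equation}
where
$$R_S=\varrho X_0'\chi(t)+\varrho(1-X_0')\chi(t)-\varrho(1-X_S')\chi(2^{-S}t).$$
We estimate the contributions of the four terms of \eqref{decomp} to \eqref{claim} in turn.

The first term gives the function
$$x\mapsto\int\varphi(z)\,\big((\tau X'_S)\langle k'\rangle f\big)(x-z2^{-S-q}a_l)\,dz .$$
If $x\in U_k$, all the points of evaluation lie in $V_k\subset U_{k'}$. So the supremum over $S$ is at most $CM_{a_l}(1_{U_{k'}}G_{k'}f)(x)$, which does not depend on $q$. By Lemma \ref{overlap}, \eqref{lp} and the induction hypothesis, the contribution is
$$\lesssim\sum_{k'}\|M_{a_l}(1_{U_{k'}}G_{k'}f)\|_w^2\lesssim\sum_{k'}\int_{U_{k'}}(G_{k'}f)^2w\lesssim\|f\|_w^2 .$$

The second term gives $(\tau X_S')\langle k'\rangle Q_{S+q}f$. Its supremum over $S$ is at most $(\sum_j(G_{k'}Q_jf)^2)^{1/2}$, which again does not depend on $q$. The contribution is
$$\lesssim\sum_j\sum_{k'}\int_{U_{k'}}(G_{k'}Q_jf)^2w\lesssim\sum_j\|Q_jf\|_w^2\lesssim\|f\|_w^2 .$$

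The third term is the one that requires cancellation. It gives
$$\sum_{j=q+1}^{q+S}\Psi_jF_{k,j},\qquad F_{k,j}=\varrho\langle k\rangle\,\Gamma_jf .$$
For $j>q$ the kernel of $\Psi_j$ is supported within distance $\epsilon2^{-q}$ of the origin. On $U_k$ we may therefore replace $F_{k,j}$ by $1_{V_k}F_{k,j}$. Then \eqref{duallp} yields
\begin{equation}\label{local}
\int_{U_k}\sup_S\Big|\sum_{j=q+1}^{q+S}\Psi_jF_{k,j}\Big|^2w\lesssim\sum_{j>q}\int_{V_k}|F_{k,j}|^2w .
\end{equation}
With $r=j-q\ge1$, the following identity holds on the support of $\gamma(2^{-r}t)$:
$$\varrho=-\tau X_r'+\sigma^lX_r'\,\tilde\beta(2^{-r}t)+\varrho(1-X_r')\,\tilde\beta(2^{-r}t).$$
The middle symbol on the right is a bump of bounded size, because $|\eta|\approx2^r$ on its support. The last one is covered by Lemma \ref{error}. The first one is a truncation of $\sigma^{l-1}$ at a level depending on $q$, and it is dominated by the maximal truncation. We obtain
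$$|F_{k,j}|\le G_{k'}\Gamma_jf+C\cM\Gamma_jf .$$
The right side does not involve $q$. We sum \eqref{local} over $k$ and apply Lemma \ref{overlap}, the induction hypothesis and \eqref{lp}. The contribution of the third term is
$$\lesssim\sum_j\Big(\sum_{k'}\int_{U_{k'}}(G_{k'}\Gamma_jf)^2w+\|\cM\Gamma_jf\|_w^2\Big)\lesssim\sum_j\|\Gamma_jf\|_w^2\lesssim\|f\|_w^2 .$$

Finally, the first summand of $R_S$ is a bump of bounded size, and Lemma \ref{error} applies to the other two. Hence $|R_S\langle k\rangle f|\lesssim\cM f$ for all $S$ and $k$. By Lemma \ref{overlap} the contribution is $\lesssim\|\cM f\|_w^2\lesssim\|f\|_w^2$.

This proves \eqref{claim}, and with it Proposition \ref{key} and Theorems \ref{main} and \ref{general}.

\section{Sharpness: Proof of Theorem \ref{sharp}}

Let $H_k$ be the untruncated Hilbert transform along $(1,2^{-k})$, and let $\Lambda>0$. By the lower bound of \cite{Ka}, \cite{LMP} there are $f\in C_c^\infty(\R^2)$ and disjoint compact sets $F_1,\dots,F_N$ with
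$$\sum_{k=1}^N\|H_kf\|_{L^p(F_k)}^p>\Lambda^p\|f\|_p^p .$$
After an isotropic dilation, these sets and the support of $f$ lie in a disc of radius $1/4$. The restriction $|t|<1$ then has no effect on the sets $F_k$. Choose $u_0\in C_c^\infty(\R^2)$ with values in $[0,1]$ and equal to $2^{-k}$ on $F_k$. The norm of $H^*_{(1,[u_0])}$ exceeds $\Lambda$.

For a small power of two $\delta$ put $u_\delta(x)=\delta u_0(x_1,x_2/\delta)$. Compressing $f$ and the sets $F_k$ in the same way shows that the lower bound persists for $u_\delta$. Moreover,
$$|u_\delta(x)-u_\delta(y)|\le\min\big(\delta,\|\nabla u_0\|_\infty|x-y|\big),$$
and this is at most $\mu(|x-y|)$ for all $x\neq y$ once $\delta$ is small enough.

Carry out the construction for $\Lambda=1,2,\dots$, translate the resulting functions so that their supports are disjoint, and let $u$ be their sum. Since they are nonnegative with disjoint supports, $u$ also has modulus of continuity $\mu$. The norm of $H^*_{(1,[u])}$ exceeds every $\Lambda$.

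\end{document}
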